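# A short proof of a sharp minimum degree theorem for locally colourable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Illingworth proved that, for $b\ge3$, an $n$-vertex graph with $b$-colourable neighbourhoods and minimum degree greater than $\bigl(1-\frac1{b+1/7}\bigr)n$ is $(b+1)$-colourable. We give a short, self-contained proof that needs only minimum degree greater than $(1-\frac1b)n$. This constant is best possible. The result extends to $a$-locally $b$-partite graphs, determines their chromatic profile for all $b\ge 3$, and answers two questions of Illingworth.

## 1. Introduction

A graph is *$a$-locally $b$-partite* if the common neighbourhood of every $a$-clique is $b$-colourable. For $a=1$ we say *locally $b$-partite*. Let $\mathcal F_{a,b}$ be the family of these graphs, and throughout put $\ell=a+b-1$. A neighbourhood in a $b$-colourable graph is $(b-1)$-colourable, so
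$$\mathcal F_{1,\ell}\subseteq\mathcal F_{2,\ell-1}\subseteq\dots\subseteq\mathcal F_{\ell,1}.$$
The *chromatic profile* of a family $\mathcal F$ is the sequence
$$\delta_\chi(\mathcal F,k)=\inf\{d:\text{ every }G\in\mathcal F\text{ with }\delta(G)\ge d|G|\text{ is }k\text{-colourable}\}.$$
Its limit as $k\to\infty$ is the *chromatic threshold* of $\mathcal F$.

### Previous results

The main theorem of Illingworth's paper [7] is the following.

**Theorem** (Illingworth [7, Theorem 1.3]). *Let $a\ge1$ and $b\ge3$. Every $G\in\mathcal F_{a,b}$ with $\delta(G)>\bigl(1-\frac1{\ell+1/7}\bigr)|G|$ is $(\ell+1)$-colourable.*

To our knowledge, no better bound and no other proof has appeared.

For $b=2$, Illingworth showed that the sharp constant is $1-\frac1{\ell+1/3}$ ([6] and [7, Theorem 1.4]); see [5] for a recent application. He also showed that $\mathcal F_{a,b}$ has chromatic threshold $1-1/\ell$ for all $b\ge2$ [7, Theorem 1.2]. For locally bipartite graphs, this threshold was conjectured by Łuczak and Thomassé [8], who gave the lower bound. It was established by Allen, Böttcher, Griffiths, Kohayakawa and Morris [1].

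### What is new

We give a much shorter proof of Illingworth's theorem, which also removes the $1/7$.

**Theorem 1.** *Let $a\ge1$ and $b\ge3$. Every $G\in\mathcal F_{a,b}$ with $\delta(G)>\bigl(1-\frac1{\ell}\bigr)|G|$ is $(\ell+1)$-colourable.*

Together with Illingworth's construction, recalled in Section 3, this gives
$$\delta_\chi(\mathcal F_{a,b},k)=1-\frac1\ell\qquad\text{for all }b\ge3\text{ and }k\ge\ell+1.\tag{1}$$
It also answers both questions posed in [7].

- Question 5.5 asks whether some locally tripartite graph with $\delta(G)>\frac23|G|$ is not $4$-colourable. There is no such graph.
- Question 5.4 asks whether the numbers $\gamma_{1,b}$ defined by $\delta_\chi(\mathcal F_{1,b},b+1)=1-1/(b+\gamma_{1,b})$ are non-increasing. They are $\frac23,\frac13,0,0,\dots$, where the first two values come from [2] and [6].

The proof in [7] first develops a structure theory for locally bipartite graphs with minimum degree above $8n/15$, involving the Moser spindle and several other special graphs. It then analyses the ways in which adding an edge can create one of these graphs, or an odd wheel, joined to a clique.

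Our proof needs no special graphs and no structure theory. We show that deleting a largest independent set saves one colour in every remaining neighbourhood. This reduces the problem to $b=3$. There we delete a second independent set, and one double count shows that the rest is bipartite.

The whole proof is in Section 2 and quotes no other result. It keeps three ideas from [7]: the independence of the sets $D(v)$ defined below, their comparison with a largest independent set, and the induction on $a$ (Lemma 4.4, Proposition 4.8 and Lemma 5.2 there). Counting along a shortest odd cycle is classical; see [2].

Section 4 is a supplement on $b=2$. It completes short proofs of Theorems 1.2 and 1.4 of [7] as well. We do not reprove the finer structural results of [7] on ($a$-)locally bipartite graphs, which our argument bypasses.

## 2. Proof of Theorem 1

We write $N(S)$ for the common neighbourhood of a vertex set $S$, and $N(u,v)$ for $N(\{u,v\})$. We identify a vertex set with the subgraph it induces.

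A vertex *misses* every vertex to which it is not adjacent, including itself. In an $n$-vertex graph $G$, each vertex misses at most $m=n-\delta(G)$ vertices, and the hypothesis of Theorem 1 says that $n>\ell m$. The property that each vertex misses at most $m$ vertices passes to induced subgraphs, so we keep $m$ fixed in all inductions. The case $a=1$ then reads as follows.

**Proposition 2.** *Let $b\ge3$. Let $G$ be a locally $b$-partite graph with $n>bm$ vertices, each of which misses at most $m$ vertices. Then $G$ is $(b+1)$-colourable.*

In the next three lemmas $G$ is such a graph, with vertex set $V$. We use the following immediate facts.

- $G$ has no $(b+2)$-clique.
- Any $b$ or fewer vertices have a common neighbour.
- An independent set $I$ has size at most $m$, and each of its vertices misses at most $m-|I|$ vertices outside $I$.

For $v\in V$, let
$$D(v)=\{u\in V: N(u,v)\text{ contains a }b\text{-clique}\},$$
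where $u=v$ is allowed.

**Lemma 3.** *Each set $D(v)$ is independent.*

*Proof.* Let $u_1,u_2\in D(v)$. For $i=1,2$, choose a $b$-clique $Q_i\subseteq N(u_i,v)$ and put $K_i=Q_i\cup\{u_i\}$. Every vertex misses at least one vertex of the $(b+1)$-clique $K_i$, and there are at most $(b+1)m$ such misses in total. So at most $(b+1)m-n<m$ vertices miss two or more vertices of $K_i$. Since $n>3m$, some neighbour $y$ of $v$ misses exactly one vertex of $K_1$ and exactly one vertex of $K_2$.

The vertex of $K_i$ missed by $y$ lies in $Q_i$, since otherwise $Q_i\cup\{v,y\}$ is a $(b+2)$-clique. Hence $N(y)$ contains $v$, $u_i$ and $b-1$ vertices of $Q_i$. In a $b$-colouring of $N(y)$, these $b-1$ vertices force $u_i$ to have the colour of $v$. Thus $u_1$ and $u_2$ have the same colour, so they are not adjacent. ∎

**Lemma 4.** *Let $I$ be an independent set, and let $x$ be a vertex such that $N(x)$ contains no independent set larger than $I$. Let $v\in N(x)\cap I$, and suppose that $w\in N(x)$ has no neighbour in $N(x)\cap I$. Then $w\in D(v)$, and $w$ has the same colour as $v$ in every $b$-colouring of $N(x)$.*

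*Proof.* Greedily extend $\{x\}$ to a $(b-2)$-clique $K\subseteq N(v,w)$. Every vertex of $I$ is missed by $x$ or by $w$. So the vertices of $K\cup\{w\}$ together miss at most $(b-1)m$ vertices, including all of $I$, and $v$ misses at most $m-|I|$ further vertices. Therefore
$$|N(K\cup\{v,w\})|\ge n-bm+|I|>|I|.$$
This common neighbourhood lies in $N(x)$, so it contains an edge. Adding that edge to $K$ gives a $b$-clique in $N(v,w)$ containing $x$. Hence $w\in D(v)$. The other $b-1$ vertices of this clique lie in $N(x)$ and force $v$ and $w$ to have the same colour. ∎

**Lemma 5.** *Let $I$ be a largest independent subset of $W\subseteq V$, and let $X$ be a set of vertices whose neighbourhoods all lie in $W$. Suppose that any two vertices of $I$ have a common neighbour in $X$. If $x\in X$ has a neighbour in $I$, then $N(x)\setminus I$ is $(b-1)$-colourable.*

*Proof.* Fix $v\in N(x)\cap I$. For each $w\in I$, apply Lemma 4 at a common neighbour of $v$ and $w$ in $X$ to get $w\in D(v)$. Thus $I\subseteq D(v)\cap W$. By Lemma 3 and the maximality of $I$, we have $I=D(v)\cap W$.

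Now take a $b$-colouring of $N(x)$, with $v$ red. By Lemma 4, all of $N(x)\cap I$ is red. So a red vertex $w$ has no neighbour in $N(x)\cap I$, and Lemma 4 gives $w\in D(v)\cap W=I$. Hence red is not used on $N(x)\setminus I$. ∎

*Proof of Proposition 2.* Let $I$ be a largest independent set of $G$. Every vertex outside $I$ has a neighbour in $I$. So Lemma 5, with $W=X=V$, shows that $G-I$ is locally $(b-1)$-partite. Also, $G-I$ has more than $(b-1)m$ vertices. For $b\ge4$, it is therefore $b$-colourable by induction on $b$, and we give $I$ one more colour.

It remains to prove the base case $b=3$. Let $J$ be a largest independent set of $G-I$. The neighbourhood of a vertex of $I$ is a $3$-colourable subset of $V\setminus I$ with more than $2m$ vertices. Hence
$$|I|\ge|J|>2m/3.$$
A vertex in either of $I,J$ thus misses fewer than $m/3$ vertices of the other. So any two vertices in either set have a common neighbour in the other. Lemma 5, applied to $J$ with $W=V\setminus I$ and $X=I$, now shows that $N(x)\setminus J$ is bipartite for every $x\in I$. We already know that $N(x)\setminus I$ is bipartite for every $x\notin I$.

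Put $Z=V\setminus(I\cup J)$. Then $|Z|>m$, and $N(x)\cap Z$ is bipartite for every $x\in V$. It suffices to show that $Z$ is bipartite.

Suppose not, and let $C$ be a shortest odd cycle in $Z$, of length $g$. Since each $N(x)\cap Z$ is bipartite, every vertex of $G$ misses at least one vertex of $C$.

Moreover, every $z\in Z$ has at most two neighbours on $C$. For $g=3$ we have just shown this, and for $z\in C$ it holds because $C$ has no chord. In the remaining case $Z$ is triangle-free, so three neighbours of $z$ would cut $C$ into three paths of length at least $2$. One of these has odd length at most $g-4$, and with $z$ it forms a shorter odd cycle.

Counting the pairs $(x,c)\in V\times V(C)$ in which $x$ misses $c$, we obtain
$$gm\ \ge\ (n-|Z|)+(g-2)|Z|\ =\ n+(g-3)|Z|.\tag{2}$$
The right-hand side exceeds $3m+(g-3)m=gm$, a contradiction. ∎

*Proof of Theorem 1.* We use induction on $a$, the case $a=1$ being Proposition 2. For $a\ge2$, each neighbourhood in $G$ is $(a-1)$-locally $b$-partite and has more than $(\ell-1)m$ vertices. By induction it is $\ell$-colourable. So $G$ is locally $\ell$-partite, and Proposition 2 applies with $\ell$ in place of $b$. ∎

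## 3. Sharpness

We recall Illingworth's construction [7, Section 2]. It shows that $\delta_\chi(\mathcal F_{1,\ell},k)\ge1-1/\ell$ for all $\ell\ge2$ and all $k$. Since $\mathcal F_{1,\ell}\subseteq\mathcal F_{a,b}$, this completes the proof of (1).

Take $r>k$ and $q=2r+k$. Let $S$ be the graph whose vertices are the $r$-subsets of $\mathbb Z_q$ with no two consecutive elements, two sets being adjacent when they are disjoint. Schrijver's theorem [9] states that $\chi(S)=q-2r+2=k+2$. Since $3r>q$, the graph $S$ is triangle-free. Let $U_i$ consist of the vertices of $S$ that contain $i$ or $i+1$. Each $U_i$ is bipartite, and each vertex of $S$ lies in exactly $2r$ of the $U_i$.

Add a complete $\ell$-partite graph with parts $V_1,\dots,V_\ell$, each of size $qs$. For $j<\ell$, split $V_j$ into $q$ blocks of size $s$, and join the $i$th block completely to $U_i$. The resulting graph is locally $\ell$-partite:

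- The neighbourhood of a vertex of $S\cup V_\ell$ lies in the union of $V_1,\dots,V_{\ell-1}$ and an independent subset of $S$.
- The neighbourhood of any other vertex consists of $\ell-2$ parts and a bipartite set $U_i\cup V_\ell$.

The graph is not $k$-colourable, has $\ell qs+|S|$ vertices, and has minimum degree at least $2rs(\ell-1)$. Letting $s\to\infty$ and then $r\to\infty$ gives the bound.

## 4. Supplement: the case $b=2$

In this section $b=2$, so $\ell=a+1$. Both results are known; only the proofs are new.

**Theorem 6** (Illingworth [6], [7, Theorem 1.4]). *Every $G\in\mathcal F_{a,2}$ with $\delta(G)>\bigl(1-\frac1{\ell+1/3}\bigr)|G|$ is $(\ell+1)$-colourable, and the constant is sharp.*

*Proof.* The hypothesis says that $n>(\ell+\frac13)m$. The induction on $a$ in the proof of Theorem 1 reduces the claim to $a=1$, where $n>7m/3$. Let $I$ be a largest independent set, so that $|I|\ge(n-m)/2>2m/3$.

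The proof of Lemma 3 still works, because $m+2(3m-n)<n$. Lemma 4 also holds for this $I$: the same count gives $|N(x,v,w)|\ge n-3m+|I|>0$, so $N(v,w)$ contains a $2$-clique through $x$. The proof of Lemma 5, with $W=X=V$, therefore shows that $Z=V\setminus I$ is triangle-free.

Suppose that $Z$ is not bipartite. Its shortest odd cycle has length $g\ge5$, and (2) holds because $G$ is locally bipartite. As $|Z|>4m/3$, we get $gm>(4g-5)m/3\ge gm$, a contradiction. So $G$ is $3$-colourable.

For sharpness, follow [7] and take the join of $\overline{C_7}$ with $a-1$ independent sets of size $3$. This graph has $n=3\ell+1$, $m=3$ and chromatic number $\ell+2$. An $a$-clique has $j\in\{1,2,3\}$ vertices in the locally bipartite graph $\overline{C_7}$. Its common neighbourhood consists of $j-1$ of the independent sets and a $(3-j)$-colourable part of $\overline{C_7}$, so it is bipartite. ∎

For $b\ge3$, equation (1) gives the chromatic threshold of $\mathcal F_{a,b}$. For $b=2$, it follows from Section 3 and the next result, which [7] deduces from the main theorem of [1]. Our direct proof uses low-rank approximation in the spirit of Frieze and Kannan [4]. See [3] for related colourings obtained by clustering neighbourhoods.

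**Theorem 7** ([1], [7, Theorem 1.2]). *If $\varepsilon>0$ and $G\in\mathcal F_{a,2}$ has $\delta(G)\ge(1-1/\ell+\varepsilon)|G|$, then $\chi(G)$ is bounded in terms of $a$ and $\varepsilon$.*

*Proof.* Let $n=|G|$. Any $a+1$ or fewer vertices have at least $\varepsilon n$ common neighbours. For each ordered $a$-clique $K$, fix a proper colouring $f_K:N(K)\to\{\pm1\}$ and extend it by zero to $V(G)$. Let $A$ be the matrix with entries $A_{K,v}=n^{-(a+1)/2}f_K(v)$, and put $p_x=n^{-1/2}\mathbf 1_{N(x)}$. For $x\in N(K)$,
$$(Ap_x)_K=-f_K(x)\,|N(K\cup\{x\})|\,n^{-(a+2)/2}.$$

Let $xy$ be an edge. Then $N(x,y)$ contains at least $(\varepsilon n)^a$ ordered $a$-cliques $K$. Each satisfies $f_K(x)=-f_K(y)$, so $(Ap_x)_K$ and $(Ap_y)_K$ differ by at least $2\varepsilon n^{-a/2}$. Thus, in the Euclidean norm,
$$\|A(p_x-p_y)\|\ge2\eta,\qquad\text{where }\eta=\varepsilon^{(a+2)/2}.$$

The squares of the entries of $A$ sum to at most $1$. So all its singular values are at most $1$, and at most $\eta^{-2}$ of them exceed $\eta$. Let $P$ be the orthogonal projection onto the span of the right singular vectors whose singular values exceed $\eta$. Since $\|p_x-p_y\|\le1$, every edge $xy$ satisfies
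$$2\eta\le\|A(p_x-p_y)\|\le\|Pp_x-Pp_y\|+\eta.$$

Hence $x\mapsto Pp_x$ maps $V(G)$ into a unit ball of dimension at most $\eta^{-2}$, and adjacent vertices land at least $\eta$ apart. Partition this ball into a bounded number of sets of diameter less than $\eta$, and colour each vertex by the set containing its image. ∎
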